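\documentclass[11pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\ind}{\mathbf 1}
\newcommand{\uH}{\underline H}
\newcommand{\oH}{\overline H}
\newcommand{\bX}{\overline X}
\newcommand{\BN}{\mathcal B_N}
\newcommand{\KL}{\mathrm{KL}}

\title{Optimal pointwise estimation of irregular covariance functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax rate for estimating the covariance function of functional data at a point. Each of $N$ curves is measured, with heteroscedastic error, at $\m\ge2$ random points of unknown density. The rate is sharp, logarithms included, for every $\m$, for any two local regularities, and both on and off the diagonal. In the sparse regime it is polynomially faster than the rate which Golovkine, Klutchnikoff and Patilea obtained and conjectured to be optimal. We next construct an estimator which does not use the regularities. It attains the minimax rate when they are exact, even with two points per curve. When the increments of the process are only bounded from above, it loses explicit logarithmic factors, which we prove to be unavoidable.
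\end{abstract}

\section{Introduction}

In functional data analysis, each observation unit is a curve, of which only finitely many noisy values are recorded. Most procedures start from an estimate of the covariance function. This paper asks how accurately that function can be estimated at a given pair of points.

Let $X=(X_t:t\in\mathcal T)$, $\mathcal T=[0,1]$, be a process with continuous trajectories, and write
\[
\mu(t)=\EE[X_t],\qquad \gamma(s,t)=\EE[X_sX_t],\qquad \Gamma(s,t)=\gamma(s,t)-\mu(s)\mu(t).
\]
The data are the pairs $(Y^{(i)}_m,T^{(i)}_m)$, where
\begin{equation}\label{model}
Y^{(i)}_m=X^{(i)}(T^{(i)}_m)+\sigma\big(T^{(i)}_m,X^{(i)}(T^{(i)}_m)\big)e^{(i)}_m,\qquad 1\le m\le\m,\quad 1\le i\le N.
\end{equation}
The $X^{(i)}$ are copies of $X$, the $T^{(i)}_m$ have a density $g$, and the $e^{(i)}_m$ are copies of a centered variable with unit variance. All of them are independent, and $g$ and $\sigma$ are unknown. This is called the independent design case.

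Suppose that $\EE[(X_u-X_t)^2]$ behaves like $|u-t|^{2H_t}$ near $t$, and similarly near $s$. Let $H=\min\{H_s,H_t\}$. For $s\ne t$, regularities below 1 and $\log N=O(\log\m)$, \citet[Th.~3]{GKP} estimate $\Gamma(s,t)$ adaptively at the rate
\begin{equation}\label{old}
N^{-1/2}+(N\m)^{-\frac{H}{2H+1}}+(N\m^2)^{-\frac{H}{2H+2}}.
\end{equation}
The last term is that of a bivariate smoother, and it dominates throughout the sparse regime $\m^{2H}\ll N$. They conjecture that \eqref{old} is the optimal pointwise rate. Their approach has been extended to principal components by \citet{WPK} and to time series by \citet{MPV}. It estimates $H_t$ from presmoothed curves, and thus needs $\m$ to be large.

More is known for integrated loss. \citet{CY10} observe that smooth trajectories put $\Gamma$ in a tensor product space, and obtain a univariate rate up to a logarithm; see also \citet{GS}. For bounded observations and uniform design, \citet{CH} show that no logarithm is needed under a Sobolev bound on the paths, while one may be needed under a mixed Sobolev bound on the kernel alone. \citet{YY} prove that the bivariate rate is optimal over classes without tensor structure. For a design common to all curves, \citet{BH} find the optimal rates in supremum norm. \citet{Sh} studies a related problem for nonlinear latent covariances, which we do not consider. Rates under integrated loss or common design do not determine the pointwise rate in \eqref{model}.

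We prove that the pointwise minimax rate is
\begin{equation}\label{rate}
r(H_s,H_t)=N^{-1/2}+(N\m)^{-\frac{H}{2H+1}}+\ell^{\frac{H+1}{2H+1}}(N\m^2)^{-\frac{H}{2H+1}},\qquad
\ell=\min\Big\{\log N,\frac1{|H_s-H_t|}\Big\}.
\end{equation}
This holds for all $\m\ge2$, for all positive regularities, and also for $s=t$. When $\log N=O(\log\m)$ the third term is negligible, so the conjecture is false. For $H=1/2$, for instance, $(N\m^2)^{-1/6}$ is replaced by $(N\m)^{-1/4}$. For bounded $\m$ and $H_s=H_t$, the logarithm is necessary although the assumptions are on the paths, in contrast with the integrated result of \citet{CH}. We also determine the cost of not knowing $H_s$ and $H_t$.

Several of our tools are classical. Products of distinct measurements are used as in \citet{YMW}. The hyperbolic truncation is that of \citet{Sm}; it appears in nonparametric estimation in \citet{Ne}, and for covariances in \citet{CH}. We combine soft thresholding \citep{DJ} with medians of independent estimates \citep{NY}. Our notion of exact regularity is a self-similarity condition in the spirit of \citet{PT} and \citet{GN}, and the lower bound for adaptation follows the method of \citet{Le} and \citet{BL}. The idea of learning the regularity from the replicated curves is due to \citet{GKP22,GKP}.

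Section~\ref{sec:2} expands the covariance into mixed increments and estimates them. Section~\ref{sec:3} defines the local regularity and studies its estimator. The minimax and adaptation theorems are in Section~\ref{sec:4}, followed by a discussion in Section~\ref{sec:5}. All proofs are in the Appendix.

\section{From mixed increments to feasible estimators}\label{sec:2}

A bivariate smoother only exploits that $\gamma(u,v)-\gamma(s,t)$ is of order $|u-s|^{H_s}+|v-t|^{H_t}$. By the Cauchy--Schwarz inequality, the mixed increment $\EE[(X_u-X_s)(X_v-X_t)]$ has the much smaller order $|u-s|^{H_s}|v-t|^{H_t}$. It is therefore unnecessary to localize finely in both variables at once. We now turn this remark into an estimator. We write $\|Z\|=\EE[Z^2]^{1/2}$ and $\Lambda=\log N$, and always assume the following.

\begin{assumption}\label{ass}
For some $A\ge1$, we have $A^{-1}\le g\le A$, $\sup|\sigma|\le A$ and $\sup_u\EE[X_u^4]\le A^4$.
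\end{assumption}

Fix an integer $d\ge0$ and let $U(z)=(1,z,\dots,z^d)^\top$. For $0<h\le1$, the interval $I_h(t)=[t-th,t+(1-t)h]$ has length $h$, contains $t$, lies in $\mathcal T$ and increases with $h$. Let
\begin{align*}
G_{h,t}&=\frac1h\int_{I_h(t)}U\Big(\frac{u-t}h\Big)U\Big(\frac{u-t}h\Big)^{\!\top}g(u)\,du,\\
W_{h,t}(u)&=\frac1h\,U(0)^\top G_{h,t}^{-1}\,U\Big(\frac{u-t}h\Big)\ind\{u\in I_h(t)\},\qquad
\bX_h(t)=\int W_{h,t}(u)X_u\,g(u)\,du.
\end{align*}
The eigenvalues of $G_{h,t}$ are at least $2c_0$, with $c_0>0$ depending only on $A$ and $d$. Hence $h|W_{h,t}|$ is uniformly bounded. Moreover, $\int W_{h,t}Pg=P(t)$ for every polynomial $P$ of degree at most $d$.

Let $h_j=2^{-j}/\m$, $\Delta_0(t)=\bX_{h_0}(t)$, and $\Delta_j(t)=\bX_{h_j}(t)-\bX_{h_{j-1}}(t)$ for $j\ge1$. Define $V_{j,t}$ from the $W_{h_j,t}$ by the same differences. Under the regularity condition of the next section,
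\begin{equation}\label{series}
\gamma(s,t)=\sum_{j,k\ge0}\theta_{jk},\quad \theta_{jk}=\EE[\Delta_j(s)\Delta_k(t)],\qquad
\mu(t)=\sum_{j\ge0}\alpha_j,\quad\alpha_j=\EE[\Delta_j(t)].
\end{equation}

Let $\widehat G_{h,t}$ be the empirical version of $G_{h,t}$, computed from all $N\m$ design points. Define $\widehat W_{h,t}$ by replacing $G_{h,t}$ with $\widehat G_{h,t}$ if the eigenvalues of the latter are at least $c_0$, and set $\widehat W_{h,t}=0$ otherwise. Taking differences gives $\widehat V_{j,t}$. With $(f\otimes f')(u,v)=f(u)f'(v)$, put
\begin{gather*}
Q[F]=\frac1{N\m(\m-1)}\sum_{i=1}^N\sum_{m\ne m'}F(T^{(i)}_m,T^{(i)}_{m'})Y^{(i)}_mY^{(i)}_{m'},\\
\widehat\theta_{jk}=Q[\widehat V_{j,s}\otimes\widehat V_{k,t}],\qquad
\widehat\alpha_j=\frac1{N\m}\sum_{i,m}\widehat V_{j,t}(T^{(i)}_m)Y^{(i)}_m.
\end{gather*}
For a set $B$ of pairs $(j,k)$, let $\theta_B=\sum_B\theta_{jk}$ and $\widehat\theta_B=\sum_B\widehat\theta_{jk}$.

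\begin{lemma}\label{lem:var}
There is a constant $C_0=C_0(A,d)$ such that, for all $s,t\in\mathcal T$, $\m\ge2$, $2^n\le N$ and $B\subset\{(j,k):j+k=n\}$,
\[
\|\widehat\theta_B-\theta_B\|\le C_0(|B|2^n/N)^{1/2},\qquad \|\widehat\alpha_n-\alpha_n\|\le C_0(2^n/N)^{1/2}.
\]
\end{lemma}

The error grows only like $|B|^{1/2}$, so it pays to treat the coefficients in groups. We partition each level $\{j+k=n\}$ into \emph{blocks}. The singletons $\{(n,0)\}$ and $\{(0,n)\}$ are the \emph{marginal} blocks, and have width $\kappa=1$. For $\kappa\in\{1,2,4,\dots\}$, the \emph{interior} blocks of width $\kappa$ are the nonempty sets among
\[
\{j+k=n,\ \kappa\le k<2\kappa,\ k\le j\},\qquad\{j+k=n,\ \kappa\le j<2\kappa,\ j<k\}.
\]
A block of level $n$ and width $\kappa$ has at most $\kappa$ elements, and we set $v_B=(\kappa2^n/N)^{1/2}$. Let $\BN$ be the set of blocks with $2^n\le N/\Lambda^2$.

Our moment assumptions are weak, so we obtain concentration by taking medians. For odd $K$, let $\widehat\theta_B^{[K]}$ be the median of the values of $\widehat\theta_B$ on $K$ disjoint groups of $\lfloor N/(2K)\rfloor$ curves, all taken from one half of the sample.

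\section{Local regularity estimator}\label{sec:3}

Fix $L>0$ and $0<\uH<\oH<d+1$. All regularities below belong to $[\uH,\oH]$; since $d$ is arbitrary, any positive value is covered. All statements from now on hold for $N\ge N_0$ and every $\m\ge2$. The number $N_0$, the constants $C,c$, and those implied by $\lesssim$, $\gtrsim$ and $\asymp$ may depend on $A,L,d,\uH,\oH$ and on $c_*$ below. In lower bounds they may also depend on $s$ and $t$.

\subsection{Regularity in quadratic mean}

\begin{definition}\label{def}
The process $X$ has \emph{regularity $H_t$ at $t$} if, for each $h\in(0,1]$, some polynomial $P$ of degree at most $d$, with square integrable random coefficients, satisfies
\[
\sup_{u\in I_h(t)}\|X_u-P(u)\|\le Lh^{H_t}.
\]
Given $c_*\in(0,1)$, this regularity is \emph{exact} if also $\|\bX_h(t)-X_t\|\ge c_*h^{H_t}$ for all $h\le c_*$.

Let $\mathcal P(H_s,H_t)$ be the set of models \eqref{model} satisfying Assumption~\ref{ass} with regularities $H_s$ at $s$ and $H_t$ at $t$. Let $\mathcal E(H_s,H_t)$ be the subset where both are exact. When $s=t$, only pairs with $H_s=H_t$ are considered.
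\end{definition}

The bound $\|X_u-X_t\|\le L|u-t|^{H_t}$ implies regularity $H_t$, with $P\equiv X_t$. Since $W_{h,t}$ reproduces polynomials, regularity $H_t$ gives
\begin{equation}\label{bias}
\|\bX_h(t)-X_t\|\lesssim h^{H_t},\qquad\|\Delta_j(t)\|\lesssim\omega_j(H_t),
\end{equation}
where $\omega_0(a)=1$ and $\omega_j(a)=h_j^a$ for $j\ge1$. Thus \eqref{series} holds with absolutely convergent series, and
\begin{equation}\label{bB}
|\theta_B|\lesssim b_B:=b_B(H_s,H_t),\qquad\text{where}\quad b_B(a,a')=\sum_{(j,k)\in B}\omega_j(a)\omega_k(a').
\end{equation}

\begin{lemma}\label{lem:exact}
Let $H_t<1$ and $L_t>0$, and assume that, as $h\to0$,
\begin{equation}\label{H2}
\sup_{u,v\in I_h(t)}\big|\EE[(X_u-X_v)^2]-L_t^2|u-v|^{2H_t}\big|=o(h^{2H_t}).
\end{equation}
Then $X$ has exact regularity $H_t$ at $t$, for some $L$ and $c_*$.
\end{lemma}

Condition \eqref{H2} holds when condition (H2) of \citet{GKP}, with Lipschitz maps $u\mapsto H_u$ and $u\mapsto L_u$, holds at the points of a neighborhood of $t$ for all small window sizes. To see this, apply (H2) at $\min\{u,v\}$ with window size $2h$, and use $h^{O(h)}\to1$.

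\subsection{The estimation method}

Here and in Section~\ref{sec:adapt}, at most $\lfloor N^{1/\uH}\rfloor$ points are kept on each curve. With that many points all our rates are already of order $N^{-1/2}$. We may thus assume $\log\m\lesssim\Lambda$ in these two sections.

Let $S_h(t)=\|\bX_h(t)-\bX_{2h}(t)\|^2$. Take $\m'\in\{2,\m\}$ and $j\ge1$ with $4^j\le N/\Lambda^2$, and put $h=2^{-j}/\m'$. Then $S_h(t)$ is the coefficient $\theta_{jj}$ at $(t,t)$ for curves reduced to their first $\m'$ points. Estimate it by $\widehat S_{\m',j}=\widehat\theta_{jj}^{[K_*]}$, computed on the first half of the sample, where $K_*$ is the smallest odd integer not less than $2\log_2N$. Let $\zeta_j=8C_02^j(K_*/N)^{1/2}$. We define $\widehat H_t$ as the largest $a\in[\uH,\oH]$ such that
\begin{equation}\label{Hhat}
\widehat S_{\m',j}\le\frac{\Lambda}{\log(1/h)}\,h^{2a}+\zeta_j\qquad\text{for all these }(\m',j).
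\end{equation}
If there is none, $\widehat H_t=\uH$. The factor $\Lambda/\log(1/h)$ makes it unnecessary to know $L$.

\subsection{Concentration properties}

\begin{theorem}\label{th:H}
Assume that $X$ has regularity $H_t$ at $t$. With probability at least $1-1/(2N)$:
\begin{enumerate}
\item[(i)] $\widehat H_t\ge H_t-C/\Lambda$;
\item[(ii)] if the regularity is exact, then $\widehat H_t\le H_t+C/\Lambda$;
\item[(iii)] if $\widehat H_t>H_t$, then $\|\Delta_j(t)\|^2\lesssim(\Lambda/j)h_j^{2\widehat H_t}+\zeta_j$ for all $j\ge1$.
\end{enumerate}
\end{theorem}

Two noisy points per curve therefore suffice to learn an exact regularity. Part (iii) says that an overestimated regularity comes with small increments. We use it when the regularity is not exact.

\section{Optimal mean and covariance function estimators}\label{sec:4}

With $H=\min\{H_s,H_t\}$, write
\[
q=\frac H{2H+1},\qquad\psi_1=(N\m)^{-q},\qquad\psi_2=(N\m^2)^{-q},
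\]
so that $r=r(H_s,H_t)=N^{-1/2}+\psi_1+\ell^{1-q}\psi_2$. Estimates $\widehat\gamma$ and $\widehat\mu$ are always projected on $[-A^2,A^2]$ and $[-A,A]$. The associated covariance estimator is $\widehat\gamma(s,t)-\widehat\mu(s)\widehat\mu(t)$.

\subsection{The minimax rate}

When the regularities are known, we keep a block if its possible size exceeds its noise level. Let $\widehat\Gamma_N(s,t)$ be associated with
\begin{equation}\label{oracle}
\widehat\gamma(s,t)=\sum_{B\in\BN}\widehat\theta_B\ind\{v_B\le b_B\},\qquad
\widehat\mu(t)=\sum_{2^j\le N/\Lambda^2}\widehat\alpha_j\ind\{(2^j/N)^{1/2}\le\omega_j(H_t)\}.
\end{equation}

\begin{theorem}\label{th:minimax}
Let $s,t\in\mathcal T$, possibly equal, and let $c_*$ be small enough. Uniformly in $\m\ge2$ and in $H_s,H_t$,
\[
r\lesssim\inf_{\widetilde\Gamma}\sup_{\mathcal E(H_s,H_t)}\|\widetilde\Gamma-\Gamma(s,t)\|
\le\sup_{\mathcal P(H_s,H_t)}\|\widehat\Gamma_N(s,t)-\Gamma(s,t)\|\lesssim r,
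\]
where the infimum is over all estimators.
\end{theorem}

The lower bound uses centered Gaussian processes, Gaussian errors and the uniform design. For $s\ne t$, the error variance is constant and known. For regularities below 1, these processes satisfy conditions (H1) and (H2) of \citet{GKP} at $s$ and $t$.

The upper bound remains true in probability if the regularities in \eqref{oracle} are replaced by estimates which are within $C/\log(N\m)$ of them with probability tending to 1. This is the accuracy used for the plug-in step in \citet{GKP}. Under the hypotheses of their Theorem 3, the rate \eqref{old} thus improves to $N^{-1/2}+\psi_1$. In terms of $x=N/\m^{2H}\ge1$, the gain is from $N^{-1/2}x^{1/(2H+2)}$ to $N^{-1/2}x^{1/(4H+2)}$.

\subsection{Adaptive estimation}\label{sec:adapt}

Compute $\widehat H_s$, $\widehat H_t$ and $\widehat H=\min\{\widehat H_s,\widehat H_t\}$ on the first half of the sample. For $B\in\BN$ of level $n$, define the tolerance
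\begin{equation}\label{tol}
z_B=2^{-n}N^{-1/2}+b_B(\widehat H_s,\widehat H_t)+\Lambda^{-d-2}\,b_B(\widehat H,\widehat H).
\end{equation}
It is the error we accept on the block when $\theta_B=0$. Let $K_B$ be the smallest odd integer not less than $3\log_2(2+v_B/z_B)$, and let $\tau_B=8C_0K_B^{1/2}v_B$. On the second half of the sample, compute
\[
\widehat\gamma^*_N(s,t)=\sum_{B\in\BN}\operatorname{sign}\big(\widehat\theta_B^{[K_B]}\big)\big(|\widehat\theta_B^{[K_B]}|-\tau_B\big)_+.
\]
Define $\widehat\mu_N^*(t)$ in the same way from the $\widehat\alpha_j$, $2^j\le N/\Lambda^2$, with $v_j=(2^j/N)^{1/2}$ and $z_j=2^{-j}N^{-1/2}+\omega_j(\widehat H_t)$. Let $\widehat\Gamma^*_N(s,t)$ be the associated covariance estimator. It does not depend on $H_s$, $H_t$, $L$ or $c_*$.

Let $\lambda=\log(\mathrm e+N/\m^{2H})$. Put $\nu=\log\log N$ if $s\ne t$, and $\nu=1$ if $s=t$. Define
\[
\rho=N^{-1/2}+\lambda^q\psi_1+\ind\{H_s=H_t\}\,\nu^q\Lambda^{1-q}\psi_2.
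\]
In statements involving $\rho$, the constants may depend on $H_s$ and $H_t$.

\begin{theorem}\label{th:adapt}
For all $s,t\in\mathcal T$, $\m\ge2$ and $H_s,H_t$,
\[
\sup_{\mathcal E(H_s,H_t)}\|\widehat\Gamma^*_N(s,t)-\Gamma(s,t)\|\lesssim r,\qquad
\sup_{\mathcal P(H_s,H_t)}\|\widehat\Gamma^*_N(s,t)-\Gamma(s,t)\|\lesssim\rho.
\]
If $X$ has regularity $H$ at $t$, then $\|\widehat\mu_N^*(t)-\mu(t)\|\lesssim N^{-1/2}+\lambda^q\psi_1$. The factor $\lambda^q$ can be dropped if that regularity is exact.
\end{theorem}

The last assertion extends the rate for $\mu(t)$ in \citet[Th.~2]{GKP} to every $\m\ge2$.

\subsection{The price of adaptation}

The second bound in Theorem~\ref{th:adapt} is also sharp.

\begin{theorem}\label{th:price}
Let $H_s,H_t<\oH$, let $c_*$ be small enough, and let $C_1>0$. Assume that an estimator satisfies $\sup_{\mathcal E(a,a')}\|\widetilde\Gamma-\Gamma(s,t)\|\le C_1r(a,a')$ for all pairs $(a,a')$. Then, with constants also depending on $C_1$,
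\[
\sup_{\mathcal P(H_s,H_t)}\|\widetilde\Gamma-\Gamma(s,t)\|\gtrsim\rho.
\]
\end{theorem}

Since $\lambda$ is bounded when $\m^{2H}\gtrsim N$, adaptation does not move the boundary between the sparse and dense regimes. At the other extreme, let $\m$ be bounded. Over the classes $\mathcal P$, the ratio $\rho/r$ is then of order $(\log N)^q$ if $H_s\ne H_t$, of order $(\log\log N)^q$ if $H_s=H_t$ and $s\ne t$, and bounded on the diagonal.

\section{Discussion and conclusions}\label{sec:5}

As soon as $\m\ge(\log N)^{1+1/H}$, the covariance at a point can be estimated at the univariate rate $N^{-1/2}+\psi_1$. With fewer points, its bivariate nature costs at most a logarithmic factor, and only when the two regularities are close.

The results extend to curves with $M_i\ge2$ points, where the $M_i$ are independent of the other variables and $c\m\le M_i\le C\m$. For the upper bounds one discards points, and for the lower bounds one adds them. The density $g$ and the function $\sigma$ need no smoothness.

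Some limitations should be noted. The adaptive estimator splits the sample, and its thresholds use the bound $A$. We have not optimized the constants, and make no claim about finite sample performance. Finally, the lower bound on the diagonal and the proof of Theorem~\ref{th:price} use that the noise variance is an unknown function.

\appendix
\section{Technical details and proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{The coefficients and the regularity}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Let $\chi_{j,t}=h_j^{-1}\ind_{I_{2h_j}(t)}$, so that $|V_{j,t}|+|\widehat V_{j,t}|\lesssim\chi_{j,t}$. Let $Q_0$ be $Q$ with every $Y^{(i)}_m$ replaced by 1. Given the design, $Y^{(i)}_mY^{(i)}_{m'}$ has second moment at most $4A^4$ for $m\ne m'$. By the conditional Minkowski inequality,
\begin{equation}\label{dom}
\|Q[F]\|\le2A^2\|Q_0[|F|]\|
\end{equation}
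for every $F$ depending on the data only through the design.

\emph{Known weights.} The statistic $Q[\sum_BV_{j,s}\otimes V_{k,t}]$ is an average of $N$ independent terms with mean $\theta_B$. Let $F=\sum_B\chi_{j,s}\otimes\chi_{k,t}$. Apply \eqref{dom} to one curve and expand the square, according to whether two pairs of indices share zero, one or two elements. The second moment of each term is at most a constant times
\[
\Big(\iint F\Big)^2+\frac1\m\Big\{\int\Big(\int F\,dv\Big)^2du+\int\Big(\int F\,du\Big)^2dv\Big\}+\frac1{\m^2}\iint F^2.
\]
The first term is $16|B|^2\le16|B|2^n$. The braces are $\lesssim(\sum_{j\le n}h_j^{-1/2})^2\lesssim\m2^n$. Next, $\int\chi_{j,t}\chi_{j',t}=2\m2^{j\wedge j'}$, and $j\wedge j'+k\wedge k'=n-|j-j'|$ for two pairs of level $n$. Hence $\iint F^2\lesssim\m^2|B|2^n$. The variance of the statistic is therefore $\lesssim|B|2^n/N$.

\emph{Estimated weights.} We have $h|\widehat W_{h,t}-W_{h,t}|\lesssim|\widehat G_{h,t}-G_{h,t}|$, in operator norm. This includes the case $\widehat W_{h,t}=0$, where the right side is at least $c_0$. The matrix $\widehat G_{h,t}$ averages $N\m$ independent matrices with entries bounded by $h^{-1}\ind\{T^{(i)}_m\in I_h(t)\}$. Thus $\EE|\widehat G_{h,t}-G_{h,t}|^4\lesssim(N\m h)^{-2}$ when $N\m h\ge1$. It follows that
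\[
|\widehat V_{j,t}-V_{j,t}|\le\vartheta_{j,t}\chi_{j,t},\qquad\EE[\vartheta_{j,t}^4]\lesssim(2^j/N)^2,
\]
with $\vartheta_{j,t}$ a function of the design.

Let $j+k=n$, and let $R_i$ count the pairs $m\ne m'$ with $T^{(i)}_m\in I_{2h_j}(s)$ and $T^{(i)}_{m'}\in I_{2h_k}(t)$. Given any two design points of the curve, $R_i\le(2+R')^2$, where $R'$ counts the other points in $I_{2h_0}(s)\cup I_{2h_0}(t)$. This is a binomial variable with mean at most $4A$. Writing $R_i^4=R_i\cdot R_i^3$ gives $\EE[R_i^4]\lesssim\m^2h_jh_k=2^{-n}$. The lower moments obey the same bound, because $R_i$ is an integer. Since $N2^{-n}\ge1$, we get $\EE[(\sum_iR_i)^4]\lesssim(N2^{-n})^4$. So
\[
Q_0[\chi_{j,s}\otimes\chi_{k,t}]\le2^{n+1}N^{-1}\sum_iR_i
\]
has a bounded fourth moment. By \eqref{dom} and the Cauchy--Schwarz inequality,
\[
\|\widehat\theta_{jk}-Q[V_{j,s}\otimes V_{k,t}]\|\lesssim\|(\vartheta_{j,s}+\vartheta_{k,t})\,Q_0[\chi_{j,s}\otimes\chi_{k,t}]\|\lesssim(2^{j/2}+2^{k/2})N^{-1/2}.
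\]
The sum of these bounds over $j+k=n$ is $\lesssim(2^n/N)^{1/2}$.

\emph{The mean.} With known weights, the contribution of one curve to $\widehat\alpha_n$ has second moment $\lesssim1+(\m h_n)^{-1}\lesssim2^n$. Estimating the weights adds an error $\lesssim\|\vartheta_{n,t}(N\m)^{-1}\sum_{i,m}\chi_{n,t}(T^{(i)}_m)\|\lesssim(2^n/N)^{1/2}$, by the same argument.
\end{proof}

\noindent\emph{Medians.} Let $2^n\le N/\Lambda^2$, $3\le K\lesssim\Lambda$, $v\ge(|B|2^n/N)^{1/2}$ and $\tau=8C_0K^{1/2}v$. Each group has at least $N/(4K)\ge2^n$ curves, so its estimate has error at most $\tau/4$ in norm. If the median errs by more than $x$, so do at least $K/2$ of the groups. Chebyshev's inequality and a union bound give
\begin{equation}\label{median}
\PP\big[|\widehat\theta_B^{[K]}-\theta_B|>x\big]\le2^K\{\tau/(4x)\}^K=\{\tau/(2x)\}^K,\qquad x\ge\tau.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
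Regularity follows with $P\equiv X_t$. Write $\bX_h(t)-X_t=\int X_{t+hz}\,\pi(dz)$, where $\pi=w(z)dz-\delta_0$ has total mass zero and $w$ is uniformly bounded and supported on $[-t,1-t]$. The Fourier transforms satisfy $|\mathcal F\pi|^2\ge1/2-|\mathcal Fw|^2$. By Plancherel's theorem, there is a constant $R$ such that
\begin{equation}\label{planch}
\int_1^R|\mathcal F\pi(\xi)|^2d\xi\ge1.
\end{equation}
We have $|z|^{2H_t}=c\int(1-\cos\xi z)|\xi|^{-2H_t-1}d\xi$ with $c=c(H_t)>0$. Together with \eqref{H2}, this gives
\begin{align*}
\|\bX_h(t)-X_t\|^2&=-\frac12\iint\EE[(X_{t+hz}-X_{t+hz'})^2]\,\pi(dz)\pi(dz')\\
&=\frac c2L_t^2h^{2H_t}\int|\mathcal F\pi(\xi)|^2|\xi|^{-2H_t-1}d\xi+o(h^{2H_t}).
\end{align*}
Exactness now follows from \eqref{planch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:H}]
There are at most $\log_2N$ pairs $(\m',j)$. By \eqref{median}, $|\widehat S_{\m',j}-S_h(t)|\le\zeta_j$ for all of them, except with probability $N^{-2}\log_2N\le1/(2N)$. We work on this event.

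(i) Let $a=H_t-C/\Lambda$ and $y=\log(1/h)/\Lambda$. Then $y^{-1}h^{2a}=y^{-1}\mathrm e^{2Cy}h^{2H_t}\ge2Ch^{2H_t}$. By \eqref{bias}, this exceeds $S_h(t)$ when $C$ is large. So $a$ satisfies \eqref{Hhat}, and $\widehat H_t\ge a$.

For the other two parts we may assume $\widehat H_t>H_t$. Then $\widehat H_t$ satisfies \eqref{Hhat}, and
\begin{equation}\label{Sbound}
S_h(t)\le\frac\Lambda{\log(1/h)}\,h^{2\widehat H_t}+2\zeta_j.
\end{equation}

(iii) If $4^j\le N/\Lambda^2$, take $\m'=\m$ in \eqref{Sbound}. Otherwise, $\|\Delta_j(t)\|^2\lesssim(\Lambda^2/N)^{H_t}\lesssim\Lambda^{-1/2}\lesssim\zeta_j$.

(ii) Take a dyadic $h'\asymp N^{-1/(4d+8)}$. By \eqref{bias}, for every $i_0\ge1$,
\[
c_*(h')^{H_t}\le\|\bX_{h'}(t)-X_t\|\le\sum_{i=1}^{i_0}S_{2^{-i}h'}(t)^{1/2}+C(2^{-i_0}h')^{H_t}.
\]
Choose a constant $i_0$ with $C2^{-i_0\uH}\le c_*/2$. Then $S_h(t)\gtrsim h^{2H_t}$ for some dyadic $h\asymp h'$. This $h$ occurs in \eqref{Hhat} with $\m'=2$, and $\zeta_j\asymp h^{-1}(\Lambda/N)^{1/2}=o(h^{2H_t})$. So \eqref{Sbound} gives $h^{2(\widehat H_t-H_t)}\gtrsim1$, which is (ii).
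\end{proof}

\subsection{Upper bounds}

Splitting the sum where its two terms cross shows that, for $x,y>0$,
\begin{equation}\label{geo}
\sum_{n\ge0}\min\{x2^{-Hn},y2^{n/2}\}\lesssim x^{1-2q}y^{2q}.
\end{equation}
Note that $H(1-2q)=q$. A marginal block of level $n\ge1$ has $b_B\le(\m2^n)^{-H}$. An interior block has $j\wedge k\ge\kappa$, and so $b_B\le\kappa2^{-|H_s-H_t|\kappa}(\m^22^n)^{-H}$. Applying \eqref{geo} for each width gives, for sums over $\BN$,
\begin{align}
\sum_{\text{marginal},\ n\ge1}\min\{xb_B,yv_B\}&\lesssim x^{1-2q}y^{2q}\,\psi_1,\label{sum1}\\
\sum_{\text{interior}}\min\{xb_B,yv_B\}&\lesssim x^{1-2q}y^{2q}\,\psi_2\sum_\kappa\kappa^{1-q}2^{-(1-2q)|H_s-H_t|\kappa}\lesssim x^{1-2q}y^{2q}\,\ell^{1-q}\psi_2.\label{sum2}
\end{align}
Here $\kappa$ runs over the powers of two not exceeding $\log_2N$. The remaining blocks satisfy
\begin{equation}\label{tail}
\sum_{B\notin\BN}b_B\le\sum_{2^n>N/\Lambda^2}(n+1)(\m2^n)^{-H}\lesssim\Lambda^{1+2H}(N\m)^{-H}\lesssim\psi_1.
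\end{equation}
The block of level 0 has $v_B=N^{-1/2}$. In particular,
\begin{equation}\label{sumr}
\sum_{B\in\BN}\min\{b_B,v_B\}\lesssim r.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:minimax}]
For any constant $C\ge1$, the error of $\widehat\gamma(s,t)$ is at most
\[
\sum_{B\in\BN:\,v_B\le Cb_B}|\widehat\theta_B-\theta_B|+\sum_{B\in\BN:\,b_B\le Cv_B}|\theta_B|+\sum_{B\notin\BN}|\theta_B|.
\]
Its norm is $\lesssim r$ by Lemma~\ref{lem:var}, \eqref{bB}, \eqref{tail} and \eqref{sumr}. The $\alpha_j$ obey the same bounds as the marginal blocks, so both mean estimators have error $\lesssim N^{-1/2}+\psi_1$. As they are bounded by $A$, the result follows.

Changing the regularities by $O(1/\log(N\m))$ changes each $b_B$, $B\in\BN$, by a bounded factor. The same display thus proves the remark on estimated regularities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:adapt}]
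The estimators are bounded, so the event where Theorem~\ref{th:H} fails at $s$ or $t$ contributes $O(N^{-1/2})$. We condition on the first half of the sample and assume that it does not fail. The first term of \eqref{tol} gives $K_B\lesssim n+1\lesssim\Lambda$.

\emph{Step 1: an oracle inequality.} Soft thresholding of $\theta+\xi$ at level $\tau$ has error at most $\min\{|\theta|,2\tau\}+(|\xi|-\tau)_+$. This is clear for $|\xi|\le\tau$, and extends to all $\xi$ because the map is 1-Lipschitz. Integrating \eqref{median} gives
\[
\big\|(|\widehat\theta_B^{[K_B]}-\theta_B|-\tau_B)_+\big\|\lesssim\tau_B2^{-K_B/2}\lesssim v_B2^{-K_B/3}\le\min\{v_B,z_B\}.
\]
By Theorem~\ref{th:H}(i) and $\log(\m^22^n)\lesssim\Lambda$, we have $z_B\lesssim2^{-n}N^{-1/2}+b_B+\Lambda^{-d-2}b_B(H,H)$. Each level has at most $n+1$ blocks. Use \eqref{sumr}, and \eqref{sum1}--\eqref{sum2} for the pair $(H,H)$, to get
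\[
\sum_{\BN}\min\{v_B,z_B\}\lesssim r+\Lambda^{-(d+2)(1-2q)}(\psi_1+\Lambda^{1-q}\psi_2)\lesssim r.
\]
The last step holds because $1-q=(H+1)(1-2q)$ and $\psi_2\le\psi_1$. With \eqref{tail}, we obtain
\[
\|\widehat\gamma_N^*(s,t)-\gamma(s,t)\|\lesssim r+\sum_{\BN}E_B,\qquad E_B=\min\{|\theta_B|,K_B^{1/2}v_B\}.
\]

\emph{Step 2: exact regularities.} Distinguishing the cases $v\le b$ and $v>b$ shows that
\begin{equation}\label{minlog}
\min\{b,v\log^{1/2}(2+v/b)\}\lesssim\min\{b,v\}.
\end{equation}
By Theorem~\ref{th:H}(ii), $z_B\gtrsim b_B$. Hence $E_B\lesssim\min\{b_B,v_B\}$, and \eqref{sumr} gives the rate $r$.

From now on the regularities need not be exact.

\emph{Step 3: marginal blocks.} Level 0 contributes $O(N^{-1/2})$. Let $n_0=\lambda/(2H\log2)$. For $1\le n\le n_0$ we have $K_B\lesssim\lambda$, so these levels contribute $O(\lambda^q\psi_1)$ by \eqref{sum1}. The others contribute at most a constant times $\m^{-H}2^{-Hn_0}=\m^{-H}\mathrm e^{-\lambda/2}\le N^{-1/2}$.

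\emph{Step 4: interior blocks with $H_s\ne H_t$.} Since $\Lambda\le\lambda+2H\log\m\lesssim\lambda\m$,
\begin{equation}\label{absorb}
\Lambda^q\psi_2\lesssim\lambda^q\psi_1.
\end{equation}
Here $\ell$ is bounded and $K_B\lesssim\Lambda$. By \eqref{sum2}, the contribution is $O(\Lambda^q\psi_2)$, which suffices.

\emph{Step 5: interior blocks with $H_s=H_t=H$.} Let $\delta=(\widehat H-H)_+$, so that $b_B(\widehat H,\widehat H)\ge b_B\mathrm e^{-C\delta\Lambda}$. Use the second term of \eqref{tol} if $s=t$, and the third otherwise. In both cases
\[
K_B\lesssim\log(2+v_B/b_B)+\nu+\delta\Lambda.
\]
By \eqref{minlog},
\[
E_B\lesssim\min\{b_B,\nu^{1/2}v_B\}+\min\{|\theta_B|,(\delta\Lambda)^{1/2}v_B\}.
\]
By \eqref{sum2}, the first terms sum to $O(\nu^q\Lambda^{1-q}\psi_2)$. The second terms vanish unless $\delta>0$. In that case $\widehat H_s,\widehat H_t\ge H+\delta$. By Theorem~\ref{th:H}(iii) and \eqref{bias}, for $j\ge1$ both $\|\Delta_j(s)\|$ and $\|\Delta_j(t)\|$ are $\lesssim\min\{h_j^H,x_j+\eta_j\}$, where
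\[
x_j=(\Lambda/j)^{1/2}2^{-\delta j}h_j^H,\qquad\eta_j=\min\{h_j^H,2^{j/2}(\Lambda/N)^{1/4}\}.
\]
Thus $|\theta_{jk}|\lesssim x_jh_k^H+h_j^Hx_k+\eta_j\eta_k$, and
\[
|\theta_B|\lesssim(\Lambda\kappa)^{1/2}2^{-\delta\kappa}(\m^22^n)^{-H}+\sum_{(j,k)\in B}\eta_j\eta_k.
\]
By \eqref{geo}, $(\sum_j\eta_j)^2\lesssim\Lambda^q\psi_2$, which is covered by \eqref{absorb}. For the other part, apply \eqref{geo} for each width, with $x=(\Lambda\kappa)^{1/2}2^{-\delta\kappa}\m^{-2H}$ and $y=(\delta\Lambda\kappa/N)^{1/2}$. The total is at most a constant times
\[
\Lambda^q\psi_2\sum_\kappa(\Lambda\kappa)^{1/2-q}\,(\delta\kappa)^q2^{-(1-2q)\delta\kappa}\lesssim\Lambda^q\psi_2\sum_\kappa(\Lambda\kappa)^{1/2-q}\lesssim\Lambda^{1-q}\psi_2.
\]
This proves the rate $\rho$ for $\widehat\gamma_N^*$.

Steps 1--3, applied to the $\alpha_j$ in place of the marginal blocks, prove the assertions on the mean. Since regularity $H_t$ implies regularity $H\le H_t$, the bounds for $\widehat\Gamma_N^*$ follow.
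\end{proof}

\subsection{Lower bounds}

The design is uniform, and the processes and errors are centered Gaussian. Multiplying both by a small constant leaves Kullback--Leibler divergences unchanged and multiplies $\Gamma$ by a constant. It is therefore enough to check Assumption~\ref{ass} and Definition~\ref{def} with some constants in place of $A$ and $L$. We write $F\preceq F'$ if $F'-F$ is nonnegative definite, and $f\odot f'=f\otimes f'+f'\otimes f$. Note that
\begin{equation}\label{odot}
\pm f\odot f'\preceq f\otimes f+f'\otimes f'.
\end{equation}

\noindent\emph{Reference processes.} Let $\phi$ be a smooth function with values in $[0,1]$, equal to 1 on $[-1/2,1/2]$ and supported in $[-1,1]$. Put $\phi_{j,x}(u)=\phi(2^j(u-x))$. Let $j_0=0$ if $s=t$; otherwise fix $j_0$ with $2^{-j_0}\le|s-t|/4$. Let $\Gamma_{a_s,a_t}$ be the covariance of
\[
X^0=Z_*+\sum_{x\in\{s,t\}}\phi_{j_0,x}Z_x,
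\]
where the sum has one term if $s=t$. Here $Z_*$ is a standard normal variable, $Z_x$ is a stationary process with spectral density $(1+\xi^2)^{-a_x-1/2}$, and they are independent.

\begin{lemma}\label{lem:gauss}
(i) If $0\preceq\Gamma\preceq C\Gamma_{a_s,a_t}$, the Gaussian process with covariance $\Gamma$ has a continuous version with regularities $a_s$ and $a_t$. They are exact if also $\Gamma\succeq\Gamma_{a_s,a_t}/2$.

(ii) We have $1\otimes1\preceq\Gamma_{a_s,a_t}$, and $\sum_{j>j_0}4^{-ja_x}\phi_{j,x}\otimes\phi_{j,x}\preceq C\Gamma_{a_s,a_t}$ for $x\in\{s,t\}$.
\end{lemma}

\begin{proof}
(i) Consider $X^0$ first. For $h>2^{-j_0-1}$ take $P=0$. For smaller $h$, $X^0=Z_*+Z_x$ on $I_h(x)$. In the spectral representation of $Z_x$, drop the frequencies $|\xi|>1/h$ and replace $\mathrm e^{\mathrm i\xi(u-x)}$ by its Taylor polynomial of degree $d$. The mean squared error is
\[
\lesssim\int\min\{|h\xi|^{2d+2},1\}|\xi|^{-2a_x-1}d\xi\lesssim h^{2a_x}.
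\]
With $\pi$ as in the proof of Lemma~\ref{lem:exact}, \eqref{planch} gives
\[
\|\bX^0_h(x)-X^0_x\|^2=\int|\mathcal F\pi(h\xi)|^2(1+\xi^2)^{-a_x-1/2}d\xi\gtrsim h^{2a_x}.
\]
If $X$ has covariance $\Gamma\preceq C\Gamma_{a_s,a_t}$, the map $X^0_u\mapsto X_u$ extends to a bounded linear operator on $\mathbb L^2$. Applying it to the coefficients of $P$ transfers the regularity. Exactness is a lower bound on a quadratic form of the covariance, so it transfers when $\Gamma\succeq\Gamma_{a_s,a_t}/2$. Finally $\|X_u-X_v\|\lesssim|u-v|^c$, and Kolmogorov's criterion gives continuity.

(ii) The first claim is clear. Let $\pi$ now be any finite signed measure on $\mathcal T$, and $\pi_x=\phi_{j_0,x}\pi$. For $j>j_0$ we have $\phi_{j,x}=\phi_{j,x}\phi_{j_0,x}$. By Fourier inversion and the Cauchy--Schwarz inequality,
\[
\Big(\int\phi_{j,x}\,d\pi\Big)^2\lesssim\int2^{-j}|\mathcal F\phi(2^{-j}\xi)|\,|\mathcal F\pi_x(\xi)|^2d\xi.
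\]
As $\mathcal F\phi$ decreases rapidly, $\sum_{j\ge0}2^{-j(2a_x+1)}|\mathcal F\phi(2^{-j}\xi)|\lesssim(1+\xi^2)^{-a_x-1/2}$. Hence $\sum_{j>j_0}4^{-ja_x}(\int\phi_{j,x}d\pi)^2\lesssim\|\int Z_x\,d\pi_x\|^2\le\|\int X^0d\pi\|^2$.
\end{proof}

\noindent\emph{The divergence.} Under $\PP_0$, let the covariance be a reference one, $\Gamma^0$, and let the noise variance be 1. Under $\PP_1$, let the covariance be $\Gamma^1=\Gamma^0+f\odot1+F\succeq\Gamma^0/2$, and let the noise variance be $1-F(u,u)\in[1/2,1]$. We claim that
\begin{equation}\label{KL}
\KL(\PP_1,\PP_0)\lesssim N\m\int f^2+N\m^2\iint F^2.
\end{equation}
Given its design, one curve yields a Gaussian vector with covariance matrix $\Sigma_0$ or $\Sigma_1\succeq\Sigma_0/2$. Since $x-\log(1+x)\le x^2$ for $x\ge-1/2$, its divergence is at most
\begin{equation}\label{frob}
\big|\Sigma_0^{-1/2}(\Sigma_1-\Sigma_0)\Sigma_0^{-1/2}\big|_{\mathrm{Frob}}^2.
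\end{equation}
We have $\Sigma_0\succeq\mathrm{Id}$. Also $\Sigma_0\succeq\ind\ind^\top$ for the vector $\ind$ of ones, and so $|\Sigma_0^{-1/2}\ind|\le1$. The noise variance cancels the diagonal entries of $F$. Thus \eqref{frob} is $\lesssim\sum_mf(T_m)^2+\sum_{m\ne m'}F(T_m,T_{m'})^2$, which proves \eqref{KL}.

\medskip\noindent\emph{Two perturbations.} By symmetry, assume $H_s=H\le H_t$. Let $f_j=2^{-jH}\phi_{j,s}$, $f'_k=2^{-kH_t}\phi_{k,t}$, and $1\le\varrho\le\Lambda$.

For the \emph{marginal} perturbation, let $J$ be the smallest integer with $N\m2^{-(2H+1)J}\le\varrho$. Put $D=f_J\odot1$ and $D'=f_J\otimes f_J$. Then
\begin{equation}\label{pert1}
D(s,t)\ge2^{-HJ}\gtrsim\varrho^q\psi_1,\qquad N\m\int f_J^2\lesssim\varrho,\qquad N\m^2\iint D'^2\lesssim\varrho^2/N\le\varrho.
\end{equation}

For the \emph{mixed} perturbation, let $p=\lceil c\ell\rceil$, and let $J$ be the smallest integer with $N\m^2p2^{-(2H+1)J}\le\varrho$. Since $J\gtrsim\Lambda$ whatever $c$ is, a small $c$ ensures $j_0+p\le\min\{1,H\}J/3$. With sums over $j_0<k\le j_0+p$, put
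\[
D=\sum_kf_{J-k}\odot f'_k,\qquad D'=\sum_kf_{J-k}\otimes f_{J-k}.
\]
Then
\begin{equation}\label{pert2}
D(s,t)\gtrsim p2^{-HJ}\gtrsim\varrho^q\ell^{1-q}\psi_2,\qquad N\m^2\iint(D^2+D'^2)\lesssim N\m^2p2^{-(2H+1)J}\le\varrho.
\end{equation}
The first bound holds because all terms are nonnegative and $(H_t-H)k$ is bounded. For the second, the inner product of $f_{J-k}\otimes f'_k$ and $f_{J-k'}\otimes f'_{k'}$ is at most $4\cdot2^{-(2H+1)J-|k-k'|}$, and $(\iint D'^2)^{1/2}\le\sum_{j\ge2J/3}\int f_j^2\lesssim2^{-2(2H+1)J/3}$.

In both cases $D$ and $D'$ are nonnegative and tend uniformly to zero as $N\to\infty$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:minimax}]
If $\KL(\PP_1,\PP_0)\le C$, every test between $\PP_0$ and $\PP_1$ has maximal error probability at least $\mathrm e^{-C}/4$ \citep[Th.~2.2]{Ts}. The maximal risk of any estimator is then $\gtrsim|\Gamma^1(s,t)-\Gamma^0(s,t)|$.

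Take $\Gamma^0=\Gamma_{H_s,H_t}$ and $\Gamma^1=\Gamma^0+\epsilon D$. Here $D$ is either $N^{-1/2}1\otimes1$, or one of the two perturbations with $\varrho=1$. By \eqref{odot} and Lemma~\ref{lem:gauss}(ii), a small constant $\epsilon$ gives $\Gamma^0/2\preceq\Gamma^1\preceq2\Gamma^0$. By Lemma~\ref{lem:gauss}(i), both models are in $\mathcal E(H_s,H_t)$.

In the first case we keep the noise variance equal to 1, and \eqref{frob} is at most $1/N$. In the other two we use \eqref{KL}, with $(f,F)=(\epsilon f_J,0)$ and $(f,F)=(0,\epsilon D)$. The divergence is bounded each time. By \eqref{pert1} and \eqref{pert2}, the three separations are at least of the order of the three terms of $r$.
\end{proof}

\begin{proof}[Details on the processes used for Theorem~\ref{th:minimax}]
If $s\ne t$, the mixed perturbation has $D(u,u)=0$, so the noise variance is constant. Now let $H_s,H_t<1$. Comparing the spectral density with $|\xi|^{-2H_x-1}$ gives, for $u,v$ in a fixed neighborhood of $x\in\{s,t\}$,
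\begin{equation}\label{vario}
\EE[(X^0_u-X^0_v)^2]=L_x^2|u-v|^{2H_x}+O(|u-v|^2).
\end{equation}
Adding $f\odot f'$ to the covariance adds $2\{f(u)-f(v)\}\{f'(u)-f'(v)\}$ to the left side. Near $x$ this vanishes, except for the mixed perturbation with $s=t$. There, the $k$th term is nonzero only if one point is within $2^{k-J}\le2^{-k-2}$ of $t$ and the other is farther than $2^{-k-1}$. This forces $|u-v|\ge2^{-j_0-p-2}$, while the sum of all terms is at most $2p2^{-HJ}\le2\cdot4^{-j_0-p}$. So \eqref{vario} also holds under $\Gamma^1$, uniformly in $N$ and $\m$. It implies condition (H2) of \citet{GKP}, and their moment condition (H1) holds because the processes are Gaussian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:price}]
Let $R_0$ and $R_1$ be the risks $\|\widetilde\Gamma-\Gamma(s,t)\|$ under $\PP_0$ and $\PP_1$, and let $\mathfrak d=|\Gamma^1(s,t)-\Gamma^0(s,t)|$. Then
\begin{equation}\label{constr}
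\KL(\PP_1,\PP_0)<\log\{\mathfrak d/(4R_0)\}\quad\Longrightarrow\quad R_1>\mathfrak d/4.
\end{equation}
Indeed, suppose $R_1\le\mathfrak d/4$ and $\mathfrak d>4R_0$. The event $\{|\widetilde\Gamma-\Gamma^0(s,t)|\ge\mathfrak d/2\}$ has probability at least $3/4$ under $\PP_1$, and at most $4R_0^2/\mathfrak d^2$ under $\PP_0$. By the data processing inequality, the divergence is at least $\frac32\log\{\mathfrak d/(2R_0)\}-\log2\ge\log\{\mathfrak d/(4R_0)\}$.

We take $\Gamma^1=\Gamma^0+D'+\epsilon D$ in two situations:
\begin{enumerate}
\item[(a)] $\Gamma^0=\Gamma_{\oH,\oH}$, with the marginal perturbation;
\item[(b)] $s\ne t$, $H_s=H_t=H$ and $\Gamma^0=\Gamma_{\oH,H}$, with the mixed perturbation.
\end{enumerate}
In both, \eqref{odot} and Lemma~\ref{lem:gauss}(ii) give $\pm D\preceq D'+C\Gamma^0$ and $D'\preceq C\Gamma_{H_s,H_t}$. Comparing spectral densities gives $\Gamma^0\preceq\Gamma_{H_s,H_t}$. For small $\epsilon$ we thus have $\Gamma^0/2\preceq\Gamma^1\preceq C\Gamma_{H_s,H_t}$. Hence $\PP_1\in\mathcal P(H_s,H_t)$, while $\PP_0$ has exact regularities. By \eqref{KL}, \eqref{pert1} and \eqref{pert2}, $\KL(\PP_1,\PP_0)\lesssim\varrho$. Also $\mathfrak d\ge\epsilon D(s,t)$.

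\emph{The term $\lambda^q\psi_1$.} If $\lambda$ is at most a large constant, Theorem~\ref{th:minimax} gives this term. Otherwise use (a). The hypothesis yields $R_0\lesssim N^{-1/2}+\Lambda(N\m)^{-\bar q}$, with $\bar q=\oH/(2\oH+1)>q$. Since $\mathfrak d\gtrsim\psi_1$,
\[
\mathfrak d/R_0\gtrsim\min\big\{(N/\m^{2H})^{1/(4H+2)},\ N^{\bar q-q}/\Lambda\big\}.
\]
So $\log\{\mathfrak d/(4R_0)\}\ge c\lambda$, with $c$ not depending on $\varrho$. Take $\varrho=c_1\lambda$ with $c_1$ small. Then \eqref{constr} gives $R_1\gtrsim\lambda^q\psi_1$.

\emph{The other terms.} Theorem~\ref{th:minimax} gives $N^{-1/2}$, and the third term of $\rho$ when $s=t$. There remains situation (b). We may assume $\nu^q\Lambda^{1-q}\psi_2\ge\lambda^q\psi_1$, as otherwise we are done. Then $\m\le\Lambda^C$ and $\lambda\asymp\Lambda$, and $R_0\lesssim r(\oH,H)\lesssim\psi_1$. Moreover, $\mathfrak d\gtrsim\Lambda^{1-q}\psi_2\ge(\lambda/\nu)^q\psi_1$. Hence $\log\{\mathfrak d/(4R_0)\}\ge q\nu/2$ for large $N$. Take $\varrho=c_1\nu$ with $c_1$ small. By \eqref{constr} and \eqref{pert2}, $R_1\gtrsim\nu^q\Lambda^{1-q}\psi_2$.
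\end{proof}

\end{document}
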